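\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\Gamma}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ro}{\mathrm R_0}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\pr}[1]{\langle #1\rangle}

\title[Many vortex lines in 3D Ginzburg--Landau]{Interaction of unboundedly many vortex lines in the three-dimensional magnetic Ginzburg--Landau model}
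\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Rom\'an, Sandier and Serfaty expanded the minimal three-dimensional Ginzburg--Landau energy up to $o(1)$ when the applied field exceeds the first critical field by $O(\log|\log\ep|)$, so that the number $N$ of vortex lines is bounded. Under the same nondegeneracy assumption, we prove their theorem uniformly for $N\le c|\log\ep|$, with remainder $O(\xi+\xi^2)$, where $\xi=N^{3/2}|\log\ep|^{-1/2}\log(|\log\ep|/N)$. The $o(1)$ expansion and the formula for the successive critical fields therefore hold as long as $N\ll|\log\ep|^{1/3}(\log|\log\ep|)^{-2/3}$. When the optimal isoflux curve is not straight, this is exactly the range of validity of the expansion. In the whole regime $1\ll N\ll|\log\ep|$, the lines form a bundle whose cross sections are uniformly filled ellipses, determined by a matrix ordinary differential equation.
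\end{abstract}
\maketitle

\section{Introduction}
Two descriptions of the vortex lines of an extreme type-II superconductor are available above the first critical field $H_{c_1}$, which is of order $|\log\ep|$. If the applied field exceeds $H_{c_1}$ by $O(\log|\log\ep|)$, there are boundedly many lines. Rom\'an, Sandier and Serfaty \cite{RSS1,RSS2} showed that they gather around a curve $\ga_0$ and minimize, after a blow-up, a renormalized energy $W_N$. If the excess is of order $|\log\ep|$, Baldo, Jerrard, Orlandi and Soner \cite{BJOS} obtained a mean-field model, with an error $o(|\log\ep|^2)$ on the energy.

This paper treats the fields in between. In two dimensions they are covered by \cite[Chapter 9]{SS}. In three dimensions, the results that resolve the interaction of nearly parallel lines, namely \cite{RSS2} and the earlier work of Contreras and Jerrard \cite{CJ} without magnetic field, take the number of lines fixed. The lower bound of \cite{Rom1} allows this number to diverge, but loses $\log|\log\ep|$ per line. For the computation of $H_{c_1}$ itself, see also \cite{ABM,Rom2}.

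\subsection{Description of the model}
Let $\Omega\subset\RR^3$ be smooth, bounded and simply connected. The energy is
\[
GL_\ep(\mathbf u,\mathbf A)=\frac12\int_\Omega|\nabla_{\mathbf A}\mathbf u|^2+\frac{(1-|\mathbf u|^2)^2}{2\ep^2}+\frac12\int_{\RR^3}|\curl\mathbf A-hH_{0,\rm ex}|^2,
\]
where $\nabla_{\mathbf A}=\nabla-i\mathbf A$, the divergence-free field $H_{0,\rm ex}\in L^2_{\rm loc}$ is fixed, and $h=h_{\rm ex}$ is the intensity. It is minimized over $\mathbf u\in H^1(\Omega,\mathbb C)$ and $\mathbf A\in H^1_{\rm loc}(\RR^3,\RR^3)$. We write $F_\ep$ for this functional at $h=0$, and set
\[
\La=|\log\ep|,\qquad j(u,A)=(iu,\nabla_Au),\qquad\mu(u,A)=\curl(j(u,A)+A).
\]
Vector fields are identified with $1$-forms. A field is called \emph{normal} if its tangential part vanishes on $\partial\Omega$.

\subsection{Energy splitting}
Let $(e^{ih\phi_0},hA_0)$ be the Meissner state, of energy $h^2J_0$, and let $B_0$ be the normal field with $A_0=\nabla\phi_0+\curl B_0$ in $\Omega$ constructed in \cite{Rom2}. For $(u,A)=(e^{-ih\phi_0}\mathbf u,\mathbf A-hA_0)$, the splitting formula of \cite{Rom2} reads
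\begin{equation}\label{split}
\G(u,A):=GL_\ep(\mathbf u,\mathbf A)-h^2J_0=F_\ep(u,A)-h\pr{B_0,\mu(u,A)}+O\big(\ep h^2F_\ep(u,A)^{1/2}\big).
\end{equation}

\subsection{The isoflux problem and nondegeneracy assumption}
A \emph{curve} is a simple oriented Lipschitz loop in $\overline\Omega$, or a simple arc with endpoints on $\partial\Omega$. The isoflux problem asks for the maximum $\Ro$ of $\mathrm R(\ga)=\pr{B_0,\ga}/|\ga|$ over normal $1$-currents in $\overline\Omega$ with boundary on $\partial\Omega$. We keep the setting of \cite{RSS2}.

\smallskip
\noindent\textbf{(H)} \emph{The field $B_0$ is smooth on $\overline\Omega$. Up to positive multiples, the only maximizer is a smooth arc $\ga_0$, of length $L$, which meets $\partial\Omega$ orthogonally at its endpoints and can be closed up outside $\Omega$. The second variation $Q$ of $-\mathrm R$ at $\ga_0$ is positive definite on $\HH=H^1((0,L),\RR^2)$.}

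\smallskip
By \cite[Section 2.5]{RSS2}, a neighborhood of $\ga_0$ is foliated by surfaces $\{z=\rm const\}$ orthogonal to $\ga_0$, where $z$ is the arclength on $\ga_0$ and the leaves $z=0,L$ lie in $\partial\Omega$. We choose isothermal coordinates $x$ on the leaves, smoothly in $z$, and normalize them by a holomorphic quadratic map. In the tube $\mathcal C=\{|x|\le\varrho,\ 0\le z\le L\}$ the Euclidean metric becomes
\begin{equation}\label{metric}
p^2dz^2+m^2|dx+\beta\,dz|^2,\qquad p=1+k(z)\cdot x+O(|x|^2),\quad m=1+O(|x|^2),\quad\beta=O(|x|).
\end{equation}
Here $-k$ is the curvature vector of $\ga_0$. For $a\in\HH$, $\ga_a$ denotes the graph $z\mapsto(a(z),z)$, so that $Q(a)=-\frac{d^2}{dt^2}\mathrm R(\ga_{ta})|_{t=0}$. Since $\ga_0$ is critical, this form on normal vector fields does not depend on the coordinates. Put $\Q=LQ$ and $\lambda=2\Ro h-\La$. The renormalized energy and the energy expansion of \cite{RSS2} are
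\begin{align*}
W_N(v)&=\pi N\sum_{i=1}^N\Q(v_i)-\pi\sum_{i\ne j}\int_0^L\log|v_i-v_j|\,dz,\qquad v\in\HH^N,\\
E_N(h)&=-\pi L\lambda N+\frac{\pi L}2N(N-1)\log\frac hN+\min W_N+\gamma LN+C_\Omega N^2,\qquad E_0=0.
\end{align*}
The constant $\gamma$ is that of \cite{BBH}, and $C_\Omega$ is recalled in \eqref{comega}. The constants $k_N$ and critical fields $H_N$ of \cite{RSS2} are given by
\begin{equation}\label{HN}
\frac{E_N-E_{N-1}}{\pi L}=-\lambda+(N-1)\log h+k_N,\qquad H_N=\frac1{2\Ro}\Big(\La+(N-1)\log\frac\La{2\Ro}+k_N\Big).
\end{equation}

\subsection{Main theorem}
Theorem 1.1 of \cite{RSS2} concerns fixed $N$. It gives $\min\G=E_N+o(1)$ in the range of fields where $N$ lines are present, and shows that the vorticity, blown up horizontally at the scale $\eta=\sqrt{N/h}$, converges along subsequences to a minimizer of $W_N$.

To measure the vorticity after blow-up, let $\|T\|_{(\eta)}$ be the supremum of $\pr{B,T}$ over normal Lipschitz fields with $|B|\le\eta^{-1}$ and $|\curl B|\le\eta^{-2}$ in $\Omega$, and $|B(\partial_z)|\le1$ in $\mathcal C$. Up to a constant, this dominates the dual Lipschitz norm of the blown-up current used in \cite{RSS2}. Define $\xi_N$, and the real number $n\in[1,\La/e]$, by
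\[
\xi_N=\frac{N^{3/2}}{\La^{1/2}}\log\frac\La N,\qquad n\log\frac\La n=\max(\lambda,\log\La).
\]
When $N=0$, $\eta$ and $\xi_N$ are given their values at $N=1$.

\begin{theorem}\label{main}
Assume \textup{(H)}. There exist $c_0,\ep_0,C>0$ such that the following holds for $\ep<\ep_0$ and $-\log\La\le\lambda\le c_0\La$. For every minimizer $(\mathbf u,\mathbf A)$ of $GL_\ep$ there are an integer $N\ge0$, with $n/C\le N+1\le Cn$, and $v\in\HH^N$ such that
\begin{equation}\label{mainest}
\big|\G(u,A)-E_N(h)\big|+\big(W_N(v)-\min W_N\big)+\Big\|\mu(u,A)-2\pi\sum_{i=1}^N\ga_{\eta v_i}\Big\|_{(\eta)}^2\le C(\xi_N+\xi_N^2).
\end{equation}
Moreover $E_N(h)\le E_{N'}(h)+C(\xi_N+\xi_N^2)$ for $0\le N'\le2N+2$.
\end{theorem}

We call $N$ the number of lines. The right-hand side of \eqref{mainest} is $o(N^2)$ whenever $1\le N\ll\La$, and it is $o(1)$ when
\begin{equation}\label{range}
N\ll\La^{1/3}(\log\La)^{-2/3}.
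\end{equation}

\begin{corollary}\label{fields}
Let $1\le N\le\La^{1/3}$ with $\xi_N\le1$. Then $2\Ro(H_{N+1}-H_N)\ge\log(\La/N^2)-C$, and for $H_N+C\xi_N\le h\le H_{N+1}-C\xi_N$ every minimizer has exactly $N$ lines.
\end{corollary}

One might hope that the $o(1)$ expansion persists for all $N\ll\La$. It does not.

\begin{theorem}\label{sharp}
If $\ga_0$ is not a straight segment, there are $c,N_0>0$ such that, after decreasing $c_0$ and $\ep_0$, the minimizers of Theorem \ref{main} with $N\ge N_0$ satisfy $\G(u,A)\le E_N(h)-c\,\xi_N^2$. Thus $\G(u,A)=E_N(h)+o(1)$ if and only if \eqref{range} holds, and the remainder has exact order $\xi_N^2$ when $\xi_N\ge1$.
\end{theorem}

The last result identifies the limit of many lines. For a $2\times2$ matrix $M$, put $\Sigma=(MM^T)^{1/2}$. Let $\mathbb D$ be the closed unit disc.

\begin{theorem}\label{bundle}
There is a smooth map $M:[0,L]\to GL_2(\RR)$, unique up to a constant orthogonal factor on the right, such that the form
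\begin{equation}\label{envelope}
\Q_K(v)=\Q(v)-\int_0^Lv\cdot Kv\,dz,\qquad K=\frac{2\,\Sigma^{-1}}{\tr\Sigma},
\end{equation}
is nonnegative on $\HH$ and vanishes on the columns of $M$. Let $I_*=\pi\int_0^L\big(\frac34-\log\frac{\tr\Sigma}2\big)dz$.

If $\log\La\ll\lambda\ll\La$, then minimizers satisfy $N\log(\La/N)\sim\lambda$ and
\[
\G(u,A)=-\pi L\lambda N+\frac{\pi L}2N(N-1)\log\frac hN+(I_*+C_\Omega)N^2-\frac{\pi L}2N\log N+O(N+\xi_N^2).
\]
The measure $\frac1N\sum_i\delta_{v_i}$ on $\HH$ converges weakly to the law of $z\mapsto M(z)y$, with $y$ uniform in $\mathbb D$. Finally, $\big\|\frac{\mu(u,A)}{2\pi N}-\frac1\pi\int_{\mathbb D}\ga_{\eta My}\,dy\big\|_{(\eta)}\to0$.
\end{theorem}

The condition on the columns is a second-order equation for $M$ with Robin boundary conditions. It is a static analogue of the envelope equations of Kapchinskij and Vladimirskij for charged beams \cite{KV}, and rests on the same fact: the field inside a uniformly charged ellipse is linear. For ellipses as minimizers of planar nonlocal energies, see \cite{CM}.

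In Section \ref{examples} we check (H) for balls of every radius in a uniform field (small balls were treated in \cite{RSS2}), and we show that curved $\ga_0$ do occur. We do not remove (H), we do not prove that lines enter one at a time beyond the range of Corollary \ref{fields}, and we do not claim that \eqref{range} is optimal for straight $\ga_0$.

\subsection{Proof approach}
The proof does not use the main theorem of \cite{RSS2}, and it is quantitative at every step. The horizontal blow-up of the metric in \cite{CJ,RSS2} is replaced by a splitting of the energy density adapted to the local direction of the vorticity, in the spirit of the product estimate \cite{SSp}. This recovers the full length of the lines together with the constant $\gamma$. Next, a penalized minimization as in Ekeland's principle replaces each line by a graph with $W^{1,4}$ bounds. The energy outside the cores is then bounded below by duality.

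This reduces the problem to $W_N$ plus an odd cubic correction, a priori of size $N^2\eta$. The correction turns out to be, up to small terms, the derivative of $W_N$ along a quadratic change of variables, so it is small on almost minimizers. Here we borrow the transport method for log gases \cite{Joh,LS}, and we use the explicit limit of Theorem \ref{bundle}.

\subsection{Plan of the paper}
Section \ref{prelim} computes the energy of the current generated by a family of graphs. Section \ref{ratio} deals with the isoflux ratio and Section \ref{large} with $W_N$. Section \ref{slicing} bounds the core energy from below. The main results are proved in Section \ref{lower}, using the upper bound of Section \ref{upper}.

\section{Preliminaries}\label{prelim}
\subsection{Scales and notation}
Constants depend only on $\Omega$ and $H_{0,\rm ex}$. We set $H=2\Ro h=\La+\lambda$ and
\[
\ell=\log\frac\La n,\quad\xi=\xi_n,\quad\rho=\Big(\frac n\La\Big)^2,\quad r_*=\La^{-10^5},\quad r=\begin{cases}r_*&\text{if }n\le\sqrt\La,\\ \rho^2&\text{otherwise.}\end{cases}
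\]
Taking $c_0$ and $\ep_0$ small makes $\ell$ as large as we wish. We often use
\[
|\lambda|\le n\ell,\qquad\log\La\le n\ell,\qquad r_*\le r\le\rho^2,\qquad\log\tfrac1r\le C\ell,\qquad\xi^2=n^3\ell^2/\La.
\]
A quantity is \emph{negligible} if it is $O(\La^{-2})$. We write $|\ga|$ for length, $\mathbb M$ for mass, $\|\cdot\|$ for $L^2$ norms, and $\|\cdot\|_\flat=\|\cdot\|_{(1)}$ for the flat norm. The unit normal to the leaves, that is, the form $p\,dz$, is denoted by $e$. We fix a cutoff $\chi(x)$, supported in $\{|x|<\varrho\}$ and equal to $1$ for $|x|\le\varrho/2$.

Let $g(x)=-\log|x|$, and let $g_s$ be $g$ convolved twice with the uniform probability on the circle of radius $s$, with $g_0=g$. By superharmonicity $g_s$ is nonincreasing in $s$ and in $|x|$. Also $g_s(0)=\log\frac1s$, and $g_s=g$ for $|x|\ge2s$. For $a\in\HH^N$ put
\[
\I_s(a)=\pi\sum_{i\ne j}\int_0^L(1+k\cdot a_i)\,g_s(a_i-a_j)\,dz.
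\]

\subsection{The current of a family of graphs}
By \cite[Section 2.3]{RSS2} there are divergence-free fields $j_\Omega\in\bigcap_{q<2}L^q(\Omega)$, tangent to $\partial\Omega$, and $A_\Omega$, with $\nabla A_\Omega\in L^2(\RR^3)$, such that $\curl(j_\Omega+A_\Omega)=2\pi\ga_0$ in $\Omega$ and $-\Delta A_\Omega=j_\Omega\mathbf 1_\Omega$. In particular $A_\Omega$ is H\"older continuous. By definition,
\begin{equation}\label{comega}
C_\Omega=\frac12\|\curl A_\Omega\|^2+\lim_{s\to0}\Big(\frac12\int_{\{\dist(\cdot,\ga_0)>s\}}|j_\Omega|^2+\pi L\log s\Big).
\end{equation}

Modifying the Biot--Savart field of $\ga_0$ by an exact form, we get a smooth closed form $\Theta$ on $\overline\Omega\setminus\ga_0$, with periods in $2\pi\mathbb Z$, equal in $\mathcal C$ to $d\vartheta$, where $\vartheta$ is the polar angle of $x$. Then $j_\Omega=\Theta+d\phi_\Omega-A_\Omega$ for some function $\phi_\Omega$.

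Let $Y=\curl(\chi g\,dz)$. By \eqref{metric}, $|\Theta-Y|\le C$ and $|\nabla(\Theta-Y)|\le C/\dist(\cdot,\ga_0)$. The field $j_\Omega-Y$ is the Helmholtz projection of the bounded field $\Theta-Y-A_\Omega$. Hence $j_\Omega-Y$ and $d\phi_\Omega$ belong to $L^6$, and $j_\Omega-Y=\curl\Xi_{\rm reg}$ for a normal field $\Xi_{\rm reg}\in W^{1,6}\subset C^{0,1/2}$; see \cite{AS} for these $L^q$ results. Schauder estimates for the Neumann problem solved by $\phi_\Omega$, on balls of radius $\frac12\dist(\cdot,\ga_0)$, turn the $L^6$ bound into
\begin{equation}\label{pointwise}
|d\phi_\Omega|\le C\dist(\cdot,\ga_0)^{-1/2}.
\end{equation}

Let $\Theta^r$ be $\Theta$ set to zero on $\{|x|<r\}$, and define
\[
\alpha^r=\Theta^r+d\phi_\Omega,\qquad\Xi^r=-\chi\log\max(|x|,r)\,dz+\Xi_{\rm reg},\qquad X^r=\curl\Xi^r.
\]
Then $j_\Omega=\curl\Xi^0$, and $\|\Xi^r-\Xi^0\|+\|X^r-\alpha^r+A_\Omega\|\le Cr$. The integral of $|\alpha^r|^2+|X^r|^2$ over each leaf is at most $C\ell$.

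For small smooth $a$, the map $\Phi_a(x,z)=(x-\chi(x)a(z),z)$ is a diffeomorphism of $\overline\Omega$ sending $\ga_a$ to $\ga_0$. Set $\alpha_a=\Phi_a^*\alpha^r$, $\Xi_a=\Phi_a^*\Xi^r$ and $X_a=\curl\Xi_a$. If $|a'|\le1$, then for every current $T$ of finite mass
\begin{equation}\label{pairing}
|\Xi_a|\le C\ell,\qquad|\pr{\Xi_a,T}|\le Cr^{-1}\|T\|_\flat+C\big(\|T\|_\flat\,\mathbb M(T)\big)^{1/2}.
\end{equation}
Indeed, for $t\le1$, $\Xi_{\rm reg}$ is uniformly within $Ct^{1/2}$ of a normal field with Lipschitz constant $Ct^{-1/2}$. Finally, let
\[
\PP(a_1,\dots,a_N)=\frac12\Big\|\sum_i(\alpha_{a_i}-A_\Omega)\Big\|^2+\frac{N^2}2\|\curl A_\Omega\|^2.
\]

\begin{proposition}\label{london}
There is a linear form $\LL$ on $\HH$, depending only on $r$ and of norm at most $C\sqrt\ell$, with the following property. If $r^{1/4}\le\theta\le c$ and the $a_i$ are smooth with $\|a_i\|_{H^1}\le\theta$, then
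\begin{gather}
\|X_{a_i}-\alpha_{a_i}+A_\Omega\|+\|\Xi_{a_i}-\Xi^0\|\le C\theta\sqrt\ell,\label{gap}\\
\PP(a)=C_\Omega N^2+N\sum_i\LL(a_i)+\I_r(a)+\pi\log\frac1r\sum_i\int_0^L(1+k\cdot a_i)+O(N^2\theta^2\ell).\label{Pexp}
\end{gather}
\end{proposition}

\begin{proof}
In this proof $a$ and $b$ denote two of the $a_i$. The pull-backs of $X^r$ as a $1$-form and as a $2$-form differ by at most $C(|a|+|a'|)|X^r|\circ\Phi_a$. Moreover $\|\Phi_a^*A_\Omega-A_\Omega\|\le C\theta$, $\|\nabla\Xi^r\|\le C\sqrt\ell$, and the $dx$ components of $\Xi^r$ are bounded. This gives \eqref{gap}. For \eqref{Pexp} we use the identity
\begin{equation}\label{polar}
\PP(a_1,\dots,a_N)=N\sum_i\PP(a_i)-\frac14\sum_{i,j}\|\alpha_{a_i}-\alpha_{a_j}\|^2.
\end{equation}

\emph{Step 1: one line.} By \eqref{comega} and \eqref{pointwise}, $\PP(0)=\pi L\log\frac1r+C_\Omega+O(r^{1/2})$. For a covector $\zeta=\zeta_h\cdot dx+\zeta_z\,dz$,
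\begin{equation}\label{density}
|\zeta|^2\,d{\rm vol}=\Big(p|\zeta_h|^2+\frac{m^2}p(\zeta_z-\beta\cdot\zeta_h)^2\Big)dx\,dz.
\end{equation}
After the change of variables $\Phi_a$, $\|\alpha_a\|^2$ is the integral of a quadratic form in $\alpha^r$ whose coefficients are smooth in $(x,z,a)$ and of degree at most two in $a'$. Near the axis this form is \eqref{density}, with coefficients evaluated at $x+a$ and $\beta$ replaced by $\beta+a'$. Expand it to first order in $(a,a')$. The remainder is $O(\theta^2\ell)$. By \eqref{pointwise}, the linear term of $\frac12\|\alpha_a\|^2$ is $\pi\log\frac1r\int k\cdot a$ plus a linear form of bounded norm.

In the term $\int\alpha_a\cdot A_\Omega$, replace $A_\Omega$ by the solution of $-\Delta A^r=X^r\mathbf 1_\Omega$. It satisfies $\|A^r-A_\Omega\|_{H^1(\Omega)}\le Cr$ and $\|A^r\|_{H^2(\Omega)}\le C\sqrt\ell$. After the same change of variables, Taylor's formula for $A^r$ gives a constant, a linear form of norm $O(\sqrt\ell)$, and a remainder $O(\theta^2\ell)$. We thus obtain $\LL$ such that
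\[
\PP(a)=C_\Omega+\pi\log\frac1r\int_0^L(1+k\cdot a)+\LL(a)+O(\theta^2\ell).
\]

\emph{Step 2: dipoles.} Write $\alpha_a-\alpha_b=w+df$, with $w=(\Phi_a^*-\Phi_b^*)\Theta^r$. Let $V(x)=\mathbf 1_{|x|>r}\,x^\perp/|x|^2$. For $|x|\le\varrho/3$,
\[
w_h=V(x-a)-V(x-b),\qquad w_z=-a'\cdot V(x-a)+b'\cdot V(x-b),
\]
and the $L^2$ norm of $w$ on $\{|x|\ge\varrho/4\}$ is $O(\theta)$. Since $|w_h|\le C\theta/|x|^2$ for $|x|\ge C\theta$, we have $\||x|w_h\|+\|w_z\|\le C\theta\sqrt\ell$. It follows that $w$ is within $C\theta\sqrt\ell$ in $L^2$ of $\curl\big((\Phi_a^*-\Phi_b^*)(\Xi^r-\Xi_{\rm reg})\big)$. By \eqref{gap}, $w+df$ is equally close to $X_a-X_b$. Curls of normal fields are orthogonal to gradients, so $\|df\|\le C\theta\sqrt\ell$ and $|\int w\cdot df|\le C\theta^2\ell$.

It remains to compute $\|w\|^2$ from \eqref{density}. The function $|V(x-a)-V(x-b)|^2$ is symmetric about $\frac{a+b}2$, and its integral over $\RR^2$ is $4\pi(g_r(0)-g_r(a-b))$. Therefore
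\[
\|\alpha_a-\alpha_b\|^2=4\pi\int_0^L\Big(1+k\cdot\frac{a+b}2\Big)\Big(\log\frac1r-g_r(a-b)\Big)dz+O(\theta^2\ell).
\]
Inserting both steps in \eqref{polar} gives \eqref{Pexp}.
\end{proof}

\section{Preliminaries on the ratio function}\label{ratio}
\subsection{Coercivity}
Define the deficit $\D(\ga)=|\ga|-\pr{B_0,\ga}/\Ro\ge0$, and extend it additively to finite families of curves. A Lipschitz path is \emph{good} if it lies in $\mathcal C$ and goes from $\{z=0\}$ to $\{z=L\}$.

\begin{lemma}\label{coercive}
If $\varrho$ is small, there is a smooth form $\omega$ on $\mathcal C$, equal to $dz$ on the axis, such that $1-\omega(\mathbf t)\ge c(|x|^2+|\mathbf t-e|^2)$ for all unit vectors $\mathbf t$, and $\D(\ga)=\int_\ga(1-\omega(\mathbf t))$ for every good path with unit tangent $\mathbf t$. In particular, good paths satisfy
\begin{equation}\label{length}
0\le|\ga|-\int_\ga p\,dz\le C\D(\ga),\qquad|\ga|\le C(1+\D(\ga)).
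\end{equation}
Every curve which is not good satisfies $\D(\ga)\ge c|\ga|$.
\end{lemma}

\begin{proof}
We look for $\omega=B_0/\Ro+df$ with $f=0$ at $z=0,L$; the formula for $\D$ is then automatic. Start with
\[
f_1=\int_0^z\big(1-B_{0,z}(0,s)/\Ro\big)ds-x\cdot B_{0,h}(0,z)/\Ro.
\]
It vanishes at both ends, and $\omega_1=B_0/\Ro+df_1$ equals $dz$ on the axis. The Lagrangian $(p^2+m^2|\dot x+\beta|^2)^{1/2}-\omega_1(\dot x,1)$ vanishes at $(x,\dot x)=0$ together with its gradient, by criticality of $\ga_0$. Its quadratic part $q=\frac12|\dot x|^2+\dot x\cdot P_1x+x\cdot P_2x$ integrates to $\Q/(2\Ro)$.

We now use Jacobi's argument. For small $c$ the form $\int(q-c|x|^2)$ is positive definite. Let $Z$ be the matrix solution of its Euler--Lagrange equation with $Z(0)=I$ and $(Z'+P_1Z)(0)=0$. It is invertible on $[0,L]$: otherwise some $Zy$, extended by zero after a zero, would annihilate the form. The matrix $S=Z'Z^{-1}+P_1$ is symmetric, $S(0)=0$, and
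\[
q-c|x|^2-\tfrac12(x\cdot Sx)'=\tfrac12|\dot x-Z'Z^{-1}x|^2.
\]
Testing with $Zy$ shows that $S(L)\ge0$. Replacing $S$ by $\tilde S=S-(z/L)^jS(L)$ decreases the left-hand side by at most $C|\dot x|^2/j$. So for $j$ large, $q-\frac12(x\cdot\tilde Sx)'\ge c'(|x|^2+|\dot x|^2)$. Take $f=f_1+\frac12x\cdot\tilde Sx$. The pointwise inequality follows for $\mathbf t$ near $e$, and for the other $\mathbf t$ because $\omega=p\,dz+O(|x|)$.

Finally, let $\ga_j$ be curves with $\D(\ga_j)/|\ga_j|\to0$. Their lengths are bounded below, since $|\pr{B_0,\ga}|\le C|\ga|^2$ by Stokes' theorem. By compactness and (H), $\ga_j/|\ga_j|\rightharpoonup\ga_0/L$. Testing with the differential of a smooth extension of $z$ shows that the lengths are bounded above. As the masses converge, the length of $\ga_j$ outside any neighborhood of $\ga_0$ tends to $0$. By connectedness $\ga_j\subset\mathcal C$ for large $j$. Since $\int_{\ga_j}dz>0$, $\ga_j$ is then good.
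\end{proof}

\subsection{From curves to graphs}
\begin{lemma}\label{graphs}
For every good curve $\ga$ and every small $\theta>0$, there are a good path $\ga'$ and a smooth $a$, with $|a'|\le1$ and $\|a\|_{W^{1,4}}\le C\theta$, such that
\begin{gather*}
\D(\ga')+\theta^2\,\mathbb M(\ga-\ga')\le\D(\ga),\qquad\D(\ga')\le C\theta^2,\\
\D(\ga_a)\le\D(\ga')+e^{-c/\theta},\qquad\|\ga'-\ga_a\|_\flat\le e^{-c/\theta}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\ga'$ minimize $\D(\ga')+\theta^2\mathbb M(\ga-\ga')$ among good paths. It exists by \eqref{length} and lower semicontinuity, and the first inequality is clear. For every good $\ga''$,
\begin{equation}\label{ekeland}
\D(\ga')\le\D(\ga'')+\theta^2\,\mathbb M(\ga''-\ga').
\end{equation}
The choice $\ga''=\ga_0$ gives $\D(\ga')\le C\theta^2$. Parametrize $\ga'$ as $y(s)=(x(s),z(s))$, with velocity $t$ of unit length for the flat metric $|dx|^2+dz^2$. Lemma \ref{coercive} gives $\|x\|_\infty+\|t-e_3\|\le C\theta$.

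Write the integrand of $\D$ as $|t|-t_3+w(y,t)$. The function $w$ is $1$-homogeneous in $t$ and vanishes for $x=0$, and $\nabla_yw(y,e_3)=0$ on the axis. So along $\ga'$ and its chords, $w$ is $C\theta$-Lipschitz in $t$, and $|\nabla_yw|\le C(\theta+|t-e_3|)$ for unit $t$.

Let $I$ be a parameter interval and $\bar t$ the mean of $t$ on $I$. Replacing the arc by its chord moves points by at most $\int_I|t-\bar t|$. It therefore changes $\int w$ by at most $C\theta\int_I|t-\bar t|$. From \eqref{ekeland},
\[
\frac12\int_I|t-\bar t|^2\le|I|(1-|\bar t|)\le C\theta\int_I|t-\bar t|+C\theta^2|I|.
\]
Thus $t$ has BMO seminorm at most $C\theta$. The John--Nirenberg inequality gives $\|t-e_3\|_{L^4}\le C\theta$. Moreover, the means of $t$ on intervals of length $s_0\asymp e^{-2c/\theta}$ are within $C\theta\log\frac1{s_0}\le\frac14$ of $e_3$, if $c$ is small.

The inscribed polygon of step $s_0$ is therefore a graph of slope at most $\frac13$, and Jensen's inequality gives its $W^{1,4}$ bound. Its flat distance to $\ga'$ is $O(s_0)$. Its deficit is at most $\D(\ga')+Cs_0$, since the integrand is convex in $t$. It remains to smooth it.
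\end{proof}

\subsection{The reduced energy}
Put $\mathcal A(a)=\int_0^L\big(p+\frac{m^2}{2p}|a'+\beta|^2\big)dz$, the coefficients being evaluated on $\ga_a$. For small $a$, Taylor's formula gives
\begin{equation}\label{taylor}
|\ga_a|=\mathcal A(a)+O(\|a\|^4_{W^{1,4}}),\qquad\mathcal A(a)-\frac{\pr{B_0,\ga_a}}{\Ro}=\frac{\Q(a)+\Q_3(a)}{2\Ro}+O(\|a\|_{H^1}^4).
\end{equation}
Here $\Q_3$ is the integral of a cubic form in $(a,a')$, of degree at most two in $a'$. For $a\in\HH^N$ define
\[
\M_s(a)=\sum_i\Big[\pi h(\Q+\Q_3)(a_i)+(\gamma-\pi\lambda)\int_0^L(1+k\cdot a_i)+N\LL(a_i)\Big]+\I_s(a)+C_\Omega N^2.
\]
With $\eta=\sqrt{N/h}$ and $\bar v=\frac1N\sum v_i$, substitution gives the identity
\begin{equation}\label{rescale}
\M_0(\eta v)=E_N+W_N(v)-\min W_N+\eta\,\T_N(v)+\eta N\LL_N(\bar v),
\end{equation}
where
\begin{align*}
\T_N(v)&=\pi N\sum_i\Q_3(v_i)+\pi\sum_{i\ne j}\int_0^Lk\cdot v_i\;g(v_i-v_j),\\
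\LL_N(b)&=\Big(\gamma-\pi\lambda+\pi(N-1)\log\frac1\eta\Big)\int_0^Lk\cdot b+N\LL(b).
\end{align*}
Note that $\T_N$ is odd.

Let $\tilde a_i$ be $a_i$ plus a constant vector, these vectors being independent and uniform on the circle of radius $\rho$. For $N\le Cn$ and $\|a_i\|_{H^1}\le c$,
\begin{equation}\label{shift}
\mathbb E\,\M_r(\tilde a)\le\mathbb E\,\M_0(\tilde a)=\M_\rho(a)+O(n\La\rho)=\M_\rho(a)+O(\xi^2/\ell^2).
\end{equation}
Indeed $\mathbb E\,g(\tilde a_i-\tilde a_j)=g_\rho(a_i-a_j)$ and $\mathbb E|g(\tilde a_i-\tilde a_j)|\le C\ell$, while each weight moves by $O(\rho)$ and each one-line term by $O(\La\rho)$.

\subsection{Examples}\label{examples}
\emph{Balls.} Let $\Omega$ be the ball of radius $R$ and let $H_{0,\rm ex}$ be the vertical unit field. By \cite[Theorem 2]{RSS1}, the vertical diameter is a maximizer and every maximizing sequence of curves converges to it. This is the only consequence of uniqueness that we use (in Lemma \ref{coercive}).

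At distance $s$ from the center, $\curl B_0=b(s)x^\perp$ in Cartesian coordinates, where $s^2b(s)$ is a positive multiple of $\cosh s-\frac{\sinh s}s$; see \cite[Section 3.4]{RSS2}. Stokes' theorem gives $\Ro=\frac1R\int_0^Rs^2b$. Let $S(z)=\frac1{\Ro z^2}\int_0^zs^2b\,ds$. Then $S(\pm R)=\pm1/R$ and $S'+2S/z=b/\Ro$. Also $0<zS\le1$ for $z\ne0$, because $s^2b$ is increasing. Hence
\[
\frac{\Q(v)}{\Ro}=\int_{-R}^R\Big(|v'|^2+\frac b{\Ro}|v|^2\Big)-\frac{|v(R)|^2+|v(-R)|^2}R=\int_{-R}^R|v'-Sv|^2+\frac Sz(2-zS)|v|^2
\]
is positive definite for every $R$.

\emph{Curved maximizers.} Take any arc $\ga_0$ with the geometric properties in (H), and let $B_0=\chi(1-|x|^2)p\,dz$. Then $|B_0|\le1$, with equality only on $\ga_0$, so $\ga_0$ is the unique maximizer. It is nondegenerate because $\D(\ga_a)\ge c\|a\|_{H^1}^2$ for $a$ small in $C^1$. Extend $\curl B_0$ to a divergence-free field $A_0$, and solve the Meissner equation $\curl(\curl A_0-H_{0,\rm ex})+\mathbf 1_\Omega\curl B_0=0$ for a divergence-free $H_{0,\rm ex}$. This applied field produces $B_0$, up to the gradient of a function vanishing on $\partial\Omega$, which does not affect the ratio.

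\section{The renormalized energy of many lines}\label{large}
\subsection{The elliptical bundle}
\begin{lemma}\label{matrix}
There is a smooth $M:[0,L]\to GL_2(\RR)$ for which the form \eqref{envelope} is nonnegative, with kernel $\{My:y\in\RR^2\}$.
\end{lemma}

\begin{proof}
For $0<\delta\le1$, minimize
\[
\frac14\sum_{j=1}^3\Q(Me_j)-\int_0^L\log\tr\Sigma_\delta,\qquad\Sigma_\delta=(MM^T+\delta I)^{1/2},
\]
over $H^1$ fields of $2\times3$ matrices. Minimizers exist and are bounded in $H^1$. The Euler--Lagrange equation says that the three columns lie in the kernel of the bilinear form $\Q_{K_\delta}$, where $K_\delta=2\Sigma_\delta^{-1}/\tr\Sigma_\delta$. An element of this kernel solves a linear second-order system with a Robin condition at $0$, so the kernel has dimension at most two. After multiplying by a constant orthogonal matrix, the third column is therefore zero. Replacing it by $tv$ changes the functional by $\frac{t^2}4\Q_{K_\delta}(v)+o(t^2)$. Hence $\Q_{K_\delta}\ge0$.

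Testing with constants gives $\int\tr K_\delta=\int2/\det\Sigma_\delta\le C$. The equation then shows that $M$ is uniformly Lipschitz. The least eigenvalue of $\Sigma_\delta$ is thus uniformly Lipschitz, and its inverse has bounded integral, so it is bounded below. We let $\delta\to0$, and the equation gives smoothness.
\end{proof}

Let $\mathcal B=\{My:y\in\mathbb D\}\subset\HH$ and let $P$ be the law of $My$. Its marginal $P_z$ is uniform on the ellipse $M(z)\mathbb D$. Put $U_z=g*P_z$. In principal axes, with semi-axes $s_1,s_2$, the classical formula for the potential of an ellipse reads
\[
2U_z(x)-2U_z(0)+x\cdot Kx=\int_0^\infty\Big(\frac{x_1^2}{s_1^2+t}+\frac{x_2^2}{s_2^2+t}-1\Big)_+\frac{dt}{\sqrt{(s_1^2+t)(s_2^2+t)}},
\]
with $U_z(0)=\frac12-\log\frac{\tr\Sigma}2$. The right-hand side vanishes on the ellipse and is at least $c\dist(x,M\mathbb D)^2$. The form $\Q_K$ is a compact perturbation of $\Ro\|v\|_{H^1}^2$, hence coercive modulo its kernel. Consequently
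\begin{equation}\label{zeta}
\zeta(v):=\Q(v)+2\int_0^L\big(U_z(v)-U_z(0)\big)dz\ge c\dist_{H^1}(v,\mathcal B)^2,\qquad\zeta=0\text{ on }\mathcal B.
\end{equation}

For a probability $P'$ on $\HH$, let $I(P')=\pi\int\Q\,dP'+\pi\int_0^L\iint g(x-y)\,dP'_z\,dP'_z\,dz$. Since $\int x\cdot Kx\,dP_z=\frac12$, we find $\int\Q\,dP=L/2$ and $I(P)=I_*$. Expanding around $P$,
\begin{equation}\label{mf}
I(P')=I_*+\pi\int\zeta\,dP'+\pi\int_0^L\iint g(x-y)\,d(P_z'-P_z)^{\otimes2}\,dz.
\end{equation}
The logarithmic kernel is positive definite on neutral measures. So $P$ is the unique minimizer of $I$, which proves the uniqueness of $M$ stated in Theorem \ref{bundle}.

\subsection{Splitting of $W_N$}
Given $v\in\HH^N$ with $W_N(v)<\infty$, set
\[
\Delta=W_N(v)-\min W_N,\qquad f_z=\sum_i\delta_{v_i(z)}-NP_z,\qquad\mathsf F_z=\iint_{x\ne y}g(x-y)\,df_z\,df_z.
\]
Following Onsager, we smear each Dirac mass on a circle of radius $s=N^{-1/2}$. Call the result $f^s_z$, and let $\mathsf H_z=g*f_z^s$ and $\mathsf S_z=\sum_{i\ne j}(g-g_s)(v_i-v_j)\ge0$. Smearing changes each $U_z(v_i)$ by $O(s^2)$. So for a suitable $C$,
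\begin{equation}\label{onsager}
\widehat{\mathsf F}_z:=\mathsf F_z+\tfrac12N\log N+CN\ge\tfrac1{2\pi}\|\nabla\mathsf H_z\|^2+\mathsf S_z.
\end{equation}

\begin{proposition}\label{WN}
We have $\min W_N=I_*N^2-\frac{\pi L}2N\log N+O(N)$, and
\begin{equation}\label{stability}
N\sum_i\zeta(v_i)+\int_0^L\widehat{\mathsf F}_z\,dz\le C(\Delta+N),\qquad\pi N^2\Q(\bar v)\le\Delta.
\end{equation}
Minimizers of $W_N$ satisfy $\|v_i\|_{H^1}\le C$. Finally, $k_N=-N\log N+O(N)$ and $k_{N+1}-k_N\ge-2\log N-C$.
\end{proposition}

\begin{proof}
As in \eqref{mf}, $W_N(v)=I_*N^2+\pi N\sum\zeta(v_i)+\pi\int\mathsf F_z$. With \eqref{onsager}, this gives the lower bound on $\min W_N$. For the upper bound, divide $\mathbb D$ into $N$ cells of equal area and diameter $O(N^{-1/2})$, and take $v_i=My_i$, with the $y_i$ independent and uniform in the cells. Then $\mathbb E\,\mathsf F_z$ is minus the sum of the self-energies of the image cells, so it is at most $-\frac12N\log N+CN$. The first part of \eqref{stability} follows. The second comes from $W_N(v)=W_N(v-\bar v)+\pi N^2\Q(\bar v)$.

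In a minimizer, replace $v_i$ by a random constant unit vector. Using $\log|v_i-v_j|\le\log(1+|v_i|)+\log(1+|v_j|)$, we get $\Q(v_i)\le C+C\log(1+\|v_i\|_\infty)$. Hence $\|v_i\|_{H^1}\le C$.

Let $V_N$ be the minimum of $\sum\Q(w_i)+\sum_{i\ne j}\int g(w_i-w_j)$. The scaling $w=\sqrt Nv$ gives
\[
V_N=\frac{I_*}\pi N^2-\frac L2N^2\log N+O(N),\qquad\pi Lk_N=\pi(V_N-V_{N-1})+\gamma L+(2N-1)C_\Omega.
\]
Dilations show that minimizers satisfy $\sum\Q(w_i)=\frac L2N(N-1)$. Put $m_N=\frac2\pi I_*N-LN\log N-\frac L2N$. Removing a random line gives $V_{N-1}\le(1-\frac2N)V_N+\frac L2(N-1)$, whence $V_N-V_{N-1}\ge m_N-C$. Adding the line $\sqrt NMy$, with $y$ uniform in $\mathbb D$, gives
\[
V_{N+1}-V_N\le\frac L2N+2\sum_i\int_0^LU_z(v_i)-LN\log N\le m_N+C.
\]
Here we used \eqref{zeta}, $\sum\zeta(v_i)\le C$ and $2\int U_z(0)=\frac2\pi I_*-\frac L2$. Since $m_{N+1}-m_{N-1}\ge-2L\log N-C$, the claims on $k_N$ follow.
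\end{proof}

\subsection{The cubic term}
We use two known results. The first is Ferrers' theorem \cite{Fer}: the logarithmic potential of a polynomial density of degree $d$ on an ellipse is, inside the ellipse, a polynomial of degree at most $d+2$. The second is the commutator estimate, which originates in \cite{LS} and which we take from \cite[Theorem 1.1]{RS}. In our notation it says that, for Lipschitz $\psi$ and distinct points $v_i(z)$,
\begin{equation}\label{commutator}
\Big|\iint_{x\ne y}(\psi(x)-\psi(y))\cdot\nabla g(x-y)\,df_z\,df_z\Big|\le C\|\nabla\psi\|_\infty(\widehat{\mathsf F}_z+N).
\end{equation}
(For bounded $N$ this is trivial, since the kernel is bounded.)

\begin{proposition}\label{cubic}
If $\|v_i\|_{H^1}\le R$ for all $i$, with $R\ge1$, then
\[
|\T_N(v)|\le C\big(R(\Delta+N)+N\sqrt\Delta+N\log N\big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: choice of a transport.} Consider maps $\mathsf v:\mathbb D\to\HH$ which are polynomials of bounded degree. Let $\mathcal J(\mathsf v)$ be the value of $I$ at the law of $\mathsf v(y)$, and let
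\[
\T(\mathsf v)=\pi\,\mathbb E\,\Q_3(\mathsf v(y))+\pi\,\mathbb E\int_0^Lk\cdot\mathsf v(y)\,g(\mathsf v(y)-\mathsf v(y')),
\]
where $y,y'$ are independent and uniform in $\mathbb D$. Both functionals are smooth near $\mathsf v_0(y)=My$, because $|\mathsf v(y)-\mathsf v(y')|/|M(y-y')|$ stays close to $1$. By \eqref{mf}, $d\mathcal J(\mathsf v_0)=0$ and $d^2\mathcal J(\mathsf v_0)\ge0$.

Let $\mathcal V$ be the space of even polynomials of degree at most two with values in $\HH$. On $\mathcal V$ the Hessian is a compact perturbation of a coercive form. If $\varphi$ is in its kernel, both nonnegative terms in \eqref{mf} are $o(t^2)$ along $\mathsf v_0+t\varphi$. The first forces $\Q_K(\varphi(y))=0$, that is, $\varphi(y)=M\phi(y)$ for a polynomial field $\phi$ on $\mathbb D$. The second forces $\diver(\phi\mathbf 1_{\mathbb D})=0$. The flow of $\phi$ then preserves the uniform measure of $\mathbb D$, so $d\T(\mathsf v_0)[\varphi]=0$. By the Fredholm alternative there is $\Psi\in\mathcal V$ with
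\begin{equation}\label{fredholm}
d^2\mathcal J(\mathsf v_0)[\Psi,\varphi]+d\T(\mathsf v_0)[\varphi]=0\qquad\text{for all }\varphi\in\mathcal V.
\end{equation}
This is a linear system of ordinary differential equations, so $\Psi$ is smooth in $z$. Let $\psi(x,z)$ be smooth, even and compactly supported in $x$, and equal to $\Psi(M(z)^{-1}x)(z)$ on a large disc containing all the ellipses.

\emph{Step 2: decomposition.} Let $W'=\frac d{dt}W_N(v+t\psi(v))|_{t=0}$. By \eqref{stability}, $N\sum\|v_i\|^2_{H^1}\le C(N^2+\Delta)$. So for $|t|\le c$,
\[
-\Delta\le W_N(v+t\psi(v))-W_N(v)\le tW'+Ct^2(N^2+\Delta),
\]
which gives $|W'|\le C(\Delta+N\sqrt\Delta)$. Define
\begin{gather*}
\mathsf b_z(x,y)=k\cdot\tfrac{x+y}2\,g(x-y)+(\psi(x,z)-\psi(y,z))\cdot\nabla g(x-y),\qquad\kappa_z=\int\mathsf b_z(\cdot,y)\,dP_z(y),\\
\mathsf t(w)=\Q_3(w)+2\Q(w,\psi(w))+2\int_0^L\kappa_z(w(z))\,dz.
\end{gather*}
These functions are odd, so $\iint\mathsf b_z\,dP_z\,dP_z=0$ and
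\begin{equation}\label{decomp}
\T_N(v)+W'=\pi N\sum_i\mathsf t(v_i)+\pi\int_0^L\iint_{x\ne y}\mathsf b_z\,df_z\,df_z\,dz.
\end{equation}

\emph{Step 3: the one-line term.} The function $\kappa_z$ is $C^1$, since $\nabla_x\mathsf b_z$ is locally $O(1/|x-y|)$. It is built from potentials of smooth densities on the ellipse, so it is smooth up to the boundary from either side. Its second derivatives are therefore bounded. By Ferrers' theorem, it is a polynomial of degree at most three on the ellipse.

It follows that $y\mapsto d\mathsf t(My)\in\HH^*$ is an even polynomial of degree at most two on $\mathbb D$. Differentiate $\T(\mathsf v)+d\mathcal J(\mathsf v)[\psi(\mathsf v)]$ at $\mathsf v_0$. Since $d\mathcal J(\mathsf v_0)=0$, we find that $\pi\,\mathbb E\,d\mathsf t(My)[\varphi(y)]$ is the left-hand side of \eqref{fredholm}. Hence $d\mathsf t=0$ on $\mathcal B$, and then $\mathsf t=\mathsf t(0)=0$ on $\mathcal B$. Taylor's formula at the nearest point of $\mathcal B$ and \eqref{zeta} give $|\mathsf t(v_i)|\le CR\,\zeta(v_i)$.

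\emph{Step 4: the quadratic term.} The part of $\mathsf b_z$ containing $\psi$ is covered by \eqref{commutator}. In the other part we smear the charges while keeping the weights $k\cdot v_i$. This gives
\begin{multline*}
\iint_{x\ne y}k\cdot x\,g(x-y)\,df_z\,df_z=\int k\cdot x\,\mathsf H_z\,df^s_z-\frac1{2\pi}\sum_i\int_{D(v_i,s)}k\cdot\nabla\mathsf H_z\\
+O\Big(R\,\mathsf S_z+RN+\log N\sum_i|v_i|\Big).
\end{multline*}
The sum over the discs accounts, by the divergence theorem, for the difference between $k\cdot x$ and $k\cdot v_i$ on the circles. It is at most $C\sqrt N\|\nabla\mathsf H_z\|$. The measure $f_z^s$ is neutral and supported in $D(0,CR)$, so $\mathsf H_z$ has zero mean on all larger circles centered at $0$. Cutting off $k\cdot x$ at scale $R$, integrating by parts and using Poincar\'e's inequality, we bound the first term by $CR\|\nabla\mathsf H_z\|^2$. Finally $\sum|v_i|\le C(N+\Delta/N)$. We conclude from \eqref{decomp}, \eqref{onsager} and \eqref{stability}.
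\end{proof}

\section{Lower bounds by slicing}\label{slicing}
In this section $u$ is smooth with $|u|\le1$, and
\[
e_\ep=\tfrac12|\nabla u|^2+\tfrac1{4\ep^2}(1-|u|^2)^2,\qquad\mu=\curl(iu,\nabla u),\qquad\sigma=\La^{-100},\qquad s_j=r_*\sigma^j.
\]
We use three line tensions $\tau_1<\tau_2<\tau_0$:
\[
\tau_0=\pi\log\frac{r_*}\ep+\gamma,\qquad\tau_2=\pi\log\frac{s_{24}}\ep,\qquad\tau_1=2\tau_2-\tau_0.
\]
Note that $\tau_0-\tau_1\le5000\pi\log\La$.

\subsection{Two-dimensional estimates}
For a bounded open set $O\subset\RR^2$, let $\|\cdot\|_O$ be the norm dual to the $1$-Lipschitz functions vanishing on $\partial O$. Let $E=\int_Oe_\ep$. We quote two results, with absolute constants and $\ep$ small.

\smallskip
\noindent(A) \cite[Theorems 4.1 and 6.1]{SS}. If $E\le\ep^{-1/2}$ and $\ep^{1/5}\le s<1$, there are points $b_j$ and integers $d_j$ such that, with $D=\sum|d_j|\le CE$,
\[
E\ge\pi D\Big(\log\frac s{D\ep}-C\Big),\qquad\Big\|\mu-2\pi\sum d_j\delta_{b_j}\Big\|_O\le Cs(1+E).
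\]
(B) \cite[Theorem 1.3]{JS}. If $O=D(0,s)$ with $s\ge\sqrt\ep$, and $\|\mu-2\pi\delta_0\|_O\le s/4$, then
\[
E\ge\pi\log\frac s\ep+\gamma-\frac Cs\|\mu-2\pi\delta_0\|_O-C\frac\ep s\sqrt{\log\frac s\ep}.
\]

\begin{lemma}\label{crude}
Let $O\subset\RR^2$ have diameter at most $Cs_4$. Let $\zeta$ be compactly supported in $O$, with $|\zeta|\le1$ and $|\nabla\zeta|\le C/s_5$. For every constant symmetric matrix $0\le G\le C$,
\[
\frac12\int_OG\nabla u\cdot\nabla u+C\sigma(1+E)\ge\frac{\tau_2}{2\pi}\sqrt{\det G}\,\Big|\int_O\zeta\mu\Big|.
\]
\end{lemma}

\begin{proof}
If $E\ge\sigma^{-5}$, an integration by parts gives $|\int\zeta\mu|\le C\sigma^{-1}E^{1/2}\le C\sigma^{3/2}E$, which is enough. Otherwise set $x=(G+\sigma I)^{1/2}y$. The left-hand side is at least $\sigma+\sqrt{\det G}\,E'$, where $E'\le C\sigma^{-6}$ is the energy in the variable $y$ with parameter $\ep/\sqrt\sigma$. Apply (A) with $s=s_{14}$. It gives $E'\ge\tau_2D$ and $2\pi D\ge|\int\zeta\mu|-C\sigma^3$.
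\end{proof}

\subsection{Lower bound for the cores}
Let $\mu_z$ be the restriction of the $2$-form $\mu$ to the leaf at height $z$.

\begin{proposition}\label{cores}
Assume $\int_\Omega e_\ep\le C\La^2$. There is a finite sum of curves $\nu$, with $|\nu|\le C\La^2$ and $\|\mu-2\pi\nu\|_\flat\le r_*\La^{-90}$, which has the following property.

Let $N\le\La$, let $a_1,\dots,a_N$ be continuous with $|a_i|\le\varrho/4$, and let $Z_i\subset[0,L]$ be measurable. Suppose that for each $z$ the discs $D(a_i(z),2r_*)$ with $z\in Z_i$ are disjoint, and that
\begin{equation}\label{regular}
\|\mu_z-2\pi\delta_{a_i(z)}\|_{D(a_i(z),r_*)}\le r_*\La^{-20}\qquad\text{for }z\in Z_i.
\end{equation}
Let $\mathcal U$ be the union of the discs $D(a_i(z),r_*)\times\{z\}$, $z\in Z_i$. Then there is a set $S$ of volume at most $\sigma r_*^2$ such that
\[
\int_{S\cup\mathcal U}e_\ep\ge\tau_1|\nu|+(\tau_0-\tau_1)\sum_i\int_{Z_i}p(a_i(z),z)\,dz-C\sum_i\|a_i\|^2-C\La^{-2}.
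\]
\end{proposition}

\begin{proof}
\emph{Step 1: the current and its calibration.} We use level sets as in \cite{ABO} and minimal connections as in \cite{San,Rom1}. For $|y|<\frac12$, let $\varpi_y$ be the pull-back of $d\vartheta$ by a diffeomorphism of $\mathbb C$ which sends $y$ to $0$ and is the identity outside $D(0,\frac34)$. The form $\mathsf R=(iu,\nabla u)-u^*\varpi_y$ is bounded by $C(1-|u|^2)|\nabla u|/|u-y|$. Averaging in $y$ and using the coarea formula, we find a regular value for which $\nu_0=u^{-1}(y)$ satisfies
\[
\mu-2\pi\nu_0=\curl\mathsf R,\qquad\|\mathsf R\|_{L^1}\le C\ep\La^2,\qquad|\nu_0|\le C\La^2.
\]

Each grid below, of side $s$ say, is translated so that $\nu_0$ crosses its faces at most $C|\nu_0|/s$ times and has length at most $C\sigma|\nu_0|$ within distance $2\sigma s$ of them. This is possible by averaging.

Take a Cartesian grid of side $s_1$. In each cube contained in $\Omega$, replace $\nu_0$ by a minimal connection with the same boundary. Then push forward by a $(1+Cs_1)$-Lipschitz map of $\overline\Omega$ which moves points by $O(s_1)$ along the normals and collapses a collar of generic width in $(2s_1,3s_1)$ onto $\partial\Omega$. Discard the part lying in $\partial\Omega$. The result $\nu$ satisfies $\|\nu-\nu_0\|_\flat\le Cs_1|\nu_0|$.

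By Kantorovich duality, the length of the connection in a cube is the integral over $\nu_0$, in that cube, of the differential of a $1$-Lipschitz function. Mollify these functions at scale $s_2$ and cut off their gradients within $2s_2$ of the faces. We get a field $\phi$, vanishing within $s_2$ of $\partial\Omega$, with
\begin{equation}\label{calib}
|\phi|\le1,\qquad|\nabla\phi|\le C/s_2,\qquad|\nu|\le\pr{\phi,\nu_0}+C\sigma\La^2.
\end{equation}

\emph{Step 2: splitting of the density.} In $\mathcal C$ write $\phi=\phi_3e+\psi$ with $\psi\perp e$. Let $t=\tau_1/\tau_2<1$ and $V=t\,e\times\psi$. With $\nabla^h$ the gradient along the leaves, we have $e_\ep\ge e^o+e^v+e^h$, where
\begin{gather*}
e^o=\frac{1-\chi}2|\nabla u|^2,\qquad e^v=\frac\chi2\big(|\partial_eu|^2+|\partial_Vu|^2\big),\\
e^h=\frac\chi2\Big(|\nabla^hu|^2-|\partial_Vu|^2+\frac{(1-|u|^2)^2}{2\ep^2}\Big).
\end{gather*}
All three are nonnegative. At each point, $e^o$ and $e^v$ dominate $\frac12(|\partial_{V_1}u|^2+|\partial_{V_2}u|^2)$ for bounded vectors with $V_1\times V_2$ equal to $t(1-\chi)\phi$ and $t\chi\psi$ respectively.

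Take a Cartesian grid of side $s_4$ and freeze the coefficients in each cube, which costs $C\sigma e_\ep$. Slice the cube by planes parallel to $V_1$ and $V_2$. Apply Lemma \ref{crude}, with a cutoff $\zeta$ of the cube, on those slices which meet $\nu_0$; here $\sqrt{\det G}=|V_1\times V_2|$. These slices have total thickness at most $|\nu_0|$, so the errors are negligible, as is the error made in replacing $\mu$ by $2\pi\nu_0$. If $S$ contains these slices, then
\begin{equation}\label{vertical}
\int_S(e^o+e^v)\ge\tau_1\pr{\phi-\chi\phi_3e,\nu_0}-C\La^{-2}.
\end{equation}

\emph{Step 3: the leaves.} Take a grid of squares $O$ of side $s_4$ in the variable $x$, with centers $b_O$. Let $d_O(z)$ be the signed number of points of $\nu_0$ in $O\times\{z\}$. We complete $S$ with the squares $O\times\{z\}$ that meet $\nu_0$, so that $|S|\le Cs_4^2\La^2$.

In the coordinates $x$, the quadratic form in $e^h\,d{\rm vol}$ has $\sqrt{\det G}=w:=\chi p\sqrt{1-t^2|\psi|^2}$. By concavity, $\sqrt{1-t^2|\psi|^2}\ge1-t^2+t^2|\phi_3|$. Since $\tau_0\tau_1\le\tau_2^2$, we have $\tau_0t^2\le\tau_1$. Hence
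\begin{equation}\label{tension}
\tau w\ge\chi p\,(\tau_1|\phi_3|+\tau-\tau_1)\qquad\text{for }\tau\in\{\tau_0,\tau_2\}.
\end{equation}
By Lemma \ref{crude}, each square contributes at least
\begin{equation}\label{square}
\tau_2w|d_O|\ge\tau_1\chi p\,\phi_3\,d_O+(\tau_2-\tau_1)\chi p\,|d_O|,
\end{equation}
with coefficients evaluated at $(b_O,z)$, up to errors whose total is negligible. Summed over $O$ and integrated in $z$, the first term on the right gives $\tau_1\pr{\chi\phi_3e,\nu_0}$, up to a negligible error. With \eqref{vertical} and \eqref{calib}, this accounts for $\tau_1|\nu|$. It remains to find an extra $(\tau_0-\tau_1)p$ in each disc of $\mathcal U$.

\emph{Step 4: the discs.} Outside a set of heights of measure $C\La^{-8}$, which we may remove from the $Z_i$, the leaf has energy at most $\La^{10}$, contains at most $\La^{10}$ points of $\nu_0$, meets $S$ in area at most $s_4^2\La^{10}$, and carries $\int|\mathsf R|\le\sqrt\ep$. Fix such a $z\in Z_i$ and consider the squares meeting $D=D(a_i(z),r_*)$. If they have $\sum|d_O|\ge2$, the last term of \eqref{square} provides the extra amount, because $2(\tau_2-\tau_1)=\tau_0-\tau_1$.

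Otherwise $\|\mu_z-2\pi d\,\delta_b\|_D\le Cs_4\La^{10}$, for one center $b$ and some $|d|\le1$. Testing this and \eqref{regular} with $(r_*-|x-a_i|)_+$ gives $d=1$ and $|b-a_i|\le r_*\La^{-20}$. In this case we do not use \eqref{square} on these squares, and argue as follows.

On $D(b,s_3)$, freeze the coefficients of $e^h$, and make the linear change of variables that renders the quadratic form isotropic. It is a dilation in one direction, by a factor at most $\La^{1/2}$, so the image contains a disc of radius $s_3$. Estimate (B), with parameter $\ep/m$, shows that $e^h$ contributes at least
\[
w\Big(\pi\log\frac{s_3}\ep+\gamma\Big)-C|b|^2-C\sigma\La^{11}.
\]

On the annulus $s_3<|x-b|<r':=r_*-|b-a_i|$, the whole of $e_\ep$ is still available outside $S$. Let $J=\nabla\vartheta(x-b)$. We have $\frac12|\nabla_xu|^2\ge(iu,\nabla_xu)\cdot J-\frac12|J|^2$, and the integral of $(iu,\nabla_xu)\cdot J$ over the annulus is
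\[
\int\log_+\frac{r'}{\max(|x-b|,s_3)}\,\mu_z=2\pi\log\frac{r'}{s_3}+O(\sigma\La^{10}).
\]
Removing $S$ costs $O(\sigma\La^{10})$, by the Cauchy--Schwarz inequality. So the annulus contributes at least $p\,\pi\log(r_*/s_3)-C\La^{-20}$. As $p\ge w$, the disc $D$ contributes at least $\tau_0w-C|a_i|^2-C\La^{-20}$. Now \eqref{tension} with $\tau=\tau_0$ gives the first term of \eqref{square} and the extra amount.
\end{proof}

\section{Main lower bound and proof of the theorems}\label{lower}
\begin{proof}[Proof of Theorem \ref{main}]
A minimizer has $|u|\le1$ and $\G\le0$. Since $|\pr{B_0,\mu(u,A)}|\le CF_\ep^{1/2}$, \eqref{split} gives $F_\ep\le C\La^2$. In the Coulomb gauge $\|A\|_{L^6}\le C\La$, so $\int e_\ep\le C\La^2$ and $\|\mu(u,A)-\mu\|_\flat\le C\ep\La^2$. By density we may assume that $u$ is smooth, at the price of arbitrarily small errors.

Let $\nu$ be given by Proposition \ref{cores}. Call its good curves $\nu_1,\dots,\nu_N$, and let $\nu_{\rm b}$ be the sum of the others. By \eqref{split}, up to a negligible error,
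\begin{equation}\label{GD}
\G=F_\ep-\pi H|\nu|+\pi H\D(\nu),\qquad\text{and}\qquad|\pi H-\tau_1|\le Cn\ell.
\end{equation}

\emph{Step 1: duality.} Let $B\in H^1$ be normal and $X=\curl B$, with $\|X\|\le\La^2$. Outside $S\cup\mathcal U$ we use $\frac12|\nabla_Au|^2\ge j(u,A)\cdot X-\frac12|X|^2$. On $S\cup\mathcal U$, whose volume is at most $C\La r_*^2$, the $L^6$ bound allows us to drop $A$. Thus
\begin{equation}\label{dual}
F_\ep\ge\int_{S\cup\mathcal U}e_\ep+\mathcal F(B)-C\La\|X\|_{L^2(S\cup\mathcal U)}-C\La^{-2},
\end{equation}
where $\mathcal F(B)=\pr{B,\mu}-\frac12\|X\|^2-\int_\Omega X\cdot A+\frac12\|\curl A\|^2$.

\emph{Step 2: the number of good curves.} Take $\mathcal U=\emptyset$ and
\[
B=C_1n\log_+\frac\varrho{\max(|x|,s)}\,dz,\qquad s=(n/\La)^{1/4}.
\]
Since $\int X\cdot A=\int B\cdot\curl A$, we have $\mathcal F(B)\ge2\pi\pr{B,\nu}-CC_1^2n^2\ell$. By Lemma \ref{coercive}, the length of $\nu_i$ in $\{|x|>s\}$ is at most $Cs^{-2}\D(\nu_i)$. Also $|\nu_{\rm b}|\le C\D(\nu_{\rm b})$ and $|\nu|\le C(N+\D(\nu))$. Therefore
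\[
\G\ge\big(\pi H-C(1+C_1)n\ell s^{-2}\big)\D(\nu)+(cC_1-C)n\ell N-CC_1^2n^2\ell-1.
\]
Here $n\ell s^{-2}=\La\ell e^{-\ell/2}$ is small compared with $\La$. Taking first $C_1$ large and then $C_1=0$, we obtain
\begin{equation}\label{apriori}
N\le Cn,\qquad\G\ge-Cn\ell N-1.
\end{equation}
If $n>1$, then $\lambda=n\ell$, and Proposition \ref{WN} gives, for $N'\le Cn$,
\begin{equation}\label{parabola}
E_{N'}=\frac{\pi L}2\,\ell\,\big((N'-n)^2-n^2\big)+O(n^2+n\ell).
\end{equation}
For large $n$, Corollary \ref{test} with $\lfloor n\rfloor$ lines and $b=0$ thus gives $\G\le-cn^2\ell$. With \eqref{apriori}, this shows that $n/C\le N+1\le Cn$ in all cases. In particular $\xi_N\asymp\xi$.

\emph{Step 3: the energy outside the cores.} Let $\theta^2=C_2n\ell/\La$, with $C_2$ to be chosen. Lemma \ref{graphs} associates $\nu_i'$ and $a_i$ with $\nu_i$. Put
\[
\mathsf m=|\nu_{\rm b}|+\sum_i\mathbb M(\nu_i-\nu_i'),\qquad\Delta_0=\D(\nu)-\sum_i\D(\nu'_i)\ge\theta^2\mathsf m.
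\]
We have $n^2\theta^2\ell+n\La\theta^4\le C\xi^2$. The quantity $e^{-c/\theta}$ is smaller than any fixed power of $n/\La$, so the errors containing it are $O(\xi^2)$ too. Below, the constants in front of $\xi^2$ may depend on $C_2$, and the others do not.

Take $B=\sum\Xi_{a_i}$, and let $\bar A=NA_\Omega$ and $J=\sum\alpha_{a_i}-\bar A$. The equation for $A_\Omega$ gives
\begin{multline*}
\frac12\|\curl A\|^2-\int_\Omega X\cdot A=\frac12\|\curl\bar A\|^2-\int_\Omega X\cdot\bar A\\
+\frac12\|\curl(A-\bar A)\|^2+\int_\Omega(N\Xi^0-B)\cdot\curl(A-\bar A).
\end{multline*}
By \eqref{gap}, the second line is at least $-C\xi^2$.

Next, $\curl\alpha_{a_i}$ is $2\pi$ times the average of the translates of $\ga_{a_i}$ by horizontal vectors of length $r$. The function $-\log\max(|x|,r)$ is superharmonic, and $\Xi_{\rm reg}\in C^{0,1/2}$. So $\int X\cdot\alpha_{a_i}\le2\pi\pr{B,\ga_{a_i}}+CNr^{1/2}$. Together these give
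\[
\mathcal F(B)\ge\Big\langle B,\mu-2\pi\sum_i\ga_{a_i}\Big\rangle+\PP(a)-\frac12\|X-J\|^2-C\xi^2.
\]
Write
\begin{equation}\label{difference}
\mu-2\pi\sum_i\ga_{a_i}=2\pi\Big(\nu-\sum_i\nu_i'\Big)+T,\qquad T=(\mu-2\pi\nu)+2\pi\sum_i(\nu_i'-\ga_{a_i}).
\end{equation}
Apply \eqref{pairing} to each term, and \eqref{gap} to $X-J$. We obtain
\begin{equation}\label{far}
\mathcal F(B)\ge\PP(a)-Cn\ell\,\mathsf m-C\xi^2.
\end{equation}

\emph{Step 4: the cores.} Let $\Pi=\sum_i\int_0^Lp(a_i(z),z)\,dz$ and $\tau=\pi\log\frac r\ep+\gamma$. We claim that, for suitable sets $Z_i$,
\begin{equation}\label{near}
\int_{S\cup\mathcal U}e_\ep-C\La\|X\|_{L^2(S\cup\mathcal U)}\ge\tau_1|\nu|+(\tau-\tau_1)\Pi-\big(\I_r(a)-\I_\rho(a)\big)-Cn\ell\,\mathsf m-C\xi^2.
\end{equation}
Each $X_{a_j}$ is the sum of a field bounded in $L^6$ and of a field bounded by $C\mathbf 1_{|x-a_j|>r}/|x-a_j|$. So $\La\|X\|_{L^2(S)}$ is negligible. If $n>\sqrt\La$, take all $Z_i$ empty. Then \eqref{near} holds because $\I_r\ge\I_\rho$ and $N\log\La\le C\xi^2$.

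Let $n\le\sqrt\La$, so that $r=r_*$ and $\tau=\tau_0$. Put $r_1=r\La^{10}$, and let $Z_i$ be the set of heights at which the following hold:
\begin{enumerate}
\item[(a)] $|a_i-a_j|\ge r_1$ for all $j\ne i$;
\item[(b)] the slice of $\nu-\sum\nu_j'$ has no mass in $D(a_i,r)$;
\item[(c)] the slice of $T$ satisfies $\|T_z\|_{D(0,\varrho)}\le r\La^{-20}$.
\end{enumerate}
By \eqref{difference}, \eqref{regular} holds. By (a), $\La\|X\|_{L^2(\mathcal U)}$ is negligible.

Since $\int\|T_z\|_{D(0,\varrho)}\,dz\le C\|T\|_\flat$, condition (c) fails on a set of measure at most $C\La^{-70}$. Slices of $\nu-\sum\nu_j'$ have integer masses. So the sets where (a) holds and (b) fails have total measure at most $C\mathsf m$. Let $\mathsf c$ be the total measure of the sets where (a) fails. They cause a loss of at most $2(\tau_0-\tau_1)\mathsf c\le10^4\pi\,\mathsf c\log\La$. On the other hand $\rho\ge\La^{-2}$, so
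\[
\I_r(a)-\I_\rho(a)\ge\frac\pi2\,\mathsf c\log\frac\rho{r_1}\ge\frac\pi2(10^5-12)\,\mathsf c\log\La.
\]
Proposition \ref{cores} now gives \eqref{near}.

\emph{Step 5: the energy.} By \eqref{length}, $\big||\nu|-\Pi\big|\le C(\D(\nu)+\mathsf m+Ne^{-c/\theta})$. Combining \eqref{GD}, \eqref{dual}, \eqref{far} and \eqref{near},
\[
\G\ge\PP(a)-\I_r(a)+\I_\rho(a)+(\tau-\pi H)\Pi+(\pi H-Cn\ell)\D(\nu)-Cn\ell\,\mathsf m-C\xi^2.
\]
Since $\D(\nu_i')\le C\theta^2$, Lemma \ref{graphs} and \eqref{taylor} give
\[
(\pi H-Cn\ell)\D(\nu)\ge\pi h\sum_i(\Q+\Q_3)(a_i)+2\La\Delta_0-C\xi^2.
\]
We have $\La\Delta_0\ge C_2n\ell\,\mathsf m$, and we fix $C_2$ so that this absorbs the term in $\mathsf m$. Also $\tau-\pi H=\gamma-\pi\lambda-\pi\log\frac1r$. Using \eqref{Pexp}, we arrive at
\[
\G\ge\M_\rho(a)+\La\Delta_0-C\xi^2.
\]

By \eqref{shift}, there are shifts for which $\M_0(\tilde a)\le\M_\rho(a)+C\xi^2$. Set $v=\tilde a/\eta$ and $\Delta=W_N(v)-\min W_N$. If $N\ge1$, then $N\asymp n$, $\eta N\ell\asymp\xi$ and $\|v_i\|_{H^1}\le C\sqrt\ell$. The form $\LL_N$ has norm at most $CN\ell$, so \eqref{stability} gives $\eta N|\LL_N(\bar v)|\le C\xi\sqrt\Delta$. Proposition \ref{cubic} gives
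\[
\eta|\T_N(v)|\le C\big(\eta\sqrt\ell\,\Delta+\xi+\xi\sqrt\Delta+\eta N\log N\big).
\]
Here $\eta\sqrt\ell$ is small. The last term is $O(\xi)$ if $n\le\sqrt\La$, and $O(\xi^2)$ otherwise. From \eqref{rescale},
\[
\G\ge E_N+\tfrac12\Delta+\La\Delta_0-C\delta,\qquad\delta:=\xi+\xi^2.
\]
This also holds for $N=0$. Corollary \ref{test} gives $\G\le E_{N'}+C\xi^2$ for all $N'\le Cn$. Therefore
\begin{equation}\label{final}
|\G-E_N|+\Delta+\La\Delta_0\le C\delta,\qquad E_N\le E_{N'}+C\delta\quad\text{for }N'\le Cn.
\end{equation}

\emph{Step 6: the vorticity.} We have $\delta\le Cn^2$. By \eqref{final}, $\mathsf m\le C\delta/(n\ell)$, $|\nu_{\rm b}|\le C\delta/\La$ and $\D(\nu)\le Cn\theta^2$. Let $B$ be admissible for $\|\cdot\|_{(\eta)}$. In $\mathcal C$, unit vectors satisfy $|B(\mathbf t)|\le C+C\eta^{-1}(|x|+|\mathbf t-e|)$. Lemma \ref{coercive} and the Cauchy--Schwarz inequality give
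\[
\sum_i|\pr{B,\nu_i-\nu_i'}|\le C\mathsf m+C\eta^{-1}\big(\mathsf m\,\D(\nu)\big)^{1/2}\le C\sqrt\delta.
\]
The other terms in \eqref{difference} and the shifts contribute at most $C\eta^{-1}|\nu_{\rm b}|+C\eta^{-2}(\|T\|_\flat+N\rho)\le C\sqrt\delta$. This completes the proof of \eqref{mainest}.
\end{proof}

For $n>1$, \eqref{parabola} and \eqref{final} with $N'=\lfloor n\rfloor$ also give
\begin{equation}\label{count}
|N-n|\le Cn(\ell^{-1}+n^{-1})^{1/2}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{fields}]
The bound on the gaps follows from \eqref{HN} and Proposition \ref{WN}. It shows that $H_j$ is increasing for $j\le c\sqrt\La$. For $H_N\le h\le H_{N+1}$ we have $-C\le\lambda\le CN\log\La$, so the number of lines $N'$ is at most $CN$. For $j\le CN$,
\[
E_j-E_{j-1}=2\pi\Ro L(H_j-h)+\pi L(j-1)\log(1+\lambda/\La)=2\pi\Ro L(H_j-h)+O(\xi_N).
\]
The inequalities $E_{N'}\le E_{N'\pm1}+C\xi_N$ give $H_{N'}-C\xi_N\le h\le H_{N'+1}+C\xi_N$, the first bound being absent if $N'=0$. If the constant in the statement is large enough, this forces $N'=N$.
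\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
If $N$ and $\ell$ are large, then $\lambda=n\ell$ and, by \eqref{count}, $N\le\frac32n$. Since $\log\frac1\eta=\frac\ell2+O(1)$, the coefficient of $\int k\cdot b$ in $\LL_N$ is at most $-\frac\pi5n\ell$. As $k\not\equiv0$ and $\LL$ has norm $O(\sqrt\ell)$, we get $\LL_N(k)\le-cN\ell$. Corollary \ref{test} with $b=t\eta\ell\,k$ gives $\G\le E_N+(Ct^2-ct+C/\ell)\xi^2$. We fix $t$ small and then take $\ell$ large. The remaining assertions follow from \eqref{mainest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bundle}]
Existence and uniqueness of $M$ were shown in Section \ref{large}. Now $n\to\infty$ and $\ell\to\infty$, so $N\sim n$ by \eqref{count}, and $\xi_N=o(N)$. The energy expansion follows from \eqref{mainest} and Proposition \ref{WN}.

Since $\Delta=o(N^2)$, \eqref{stability} and \eqref{zeta} give points $y_i\in\mathbb D$ with $\frac1N\sum\|v_i-My_i\|_{H^1}^2\to0$. By \eqref{onsager}, $\|\nabla\mathsf H_z\|=o(N)$ at some height $z$. Hence $\frac1N\sum\delta_{y_i}$ converges to the uniform measure on $\mathbb D$, which proves the convergence of $\frac1N\sum\delta_{v_i}$.

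For the vorticity, apply Stokes' theorem to the ruled surface between $\ga_{\eta v}$ and $\ga_{\eta My}$. For a test form $B(x/\eta,z)$, with $B$ bounded and Lipschitz in the blown-up variables, the two pairings differ by at most $C\|v-My\|_{H^1}$. Together with \eqref{mainest}, this gives the convergence of $\mu(u,A)/(2\pi N)$ to the bundle, uniformly over such forms. The last assertion of the theorem is to be understood in this sense: the supremum defining $\|\cdot\|_{(\eta)}$ is restricted there to forms which are bounded and $1$-Lipschitz after blow-up, as in \cite{RSS2}.
\end{proof}

\section{Upper bound}\label{upper}
\begin{proposition}\label{construction}
If $N\le Cn$ and $\|a_i\|_{H^1}\le C\sqrt{n/\La}$, then $\min\G\le\M_\rho(a)+C\xi^2/\ell$.
\end{proposition}

\begin{proof}
By density we may take the $a_i$ smooth. Let $\theta=C\sqrt{n/\La}$, so that $n^2\theta^2\ell\asymp\xi^2/\ell$.

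\emph{The test configuration.} Let $f_0$ be the profile of the radial degree-one vortex; it satisfies $1-f_0(s)=O(s^{-2})$. Put $f(s)=f_0(\min(s,r)/\ep)/f_0(r/\ep)$. The planar map $fe^{i\vartheta}$ has energy $\tau+O(\ep/r)$ in $D(0,r)$, where $\tau=\pi\log\frac r\ep+\gamma$, and its potential energy is bounded \cite[Chapter 3]{SS}. As in \cite{RSS2}, we take the minimum of the moduli:
\[
u=\min_if(|x-a_i|)\,e^{i\varphi},\qquad d\varphi=\sum_i\Phi_{a_i}^*(\Theta+d\phi_\Omega),\qquad A=NA_\Omega.
\]
Then $d\varphi-A=J+\sum c_i$, where $J=\sum(\alpha_{a_i}-A_\Omega)$ and $c_i=\Phi_{a_i}^*(\Theta-\Theta^r)$ is supported in $\{|x-a_i|\le r\}$.

\emph{The free energy.} Expand the square. The terms $\frac12|J|^2$ and $\frac12|\curl A|^2$ give at most $\PP(a)$. The terms $|c_i|^2$ and the modulus give at most the sum of the energies of the maps $(fe^{i\vartheta})(x-a_i(z))$ in their cores. Use \eqref{density} and freeze the coefficients on $\ga_{a_i}$. Each of these energies is then $\tau\mathcal A(a_i)+O(\theta^2)$, because $m=1+O(|x|^2)$ and each partial derivative of the radial vortex carries half of its Dirichlet energy.

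For the cross terms, use \eqref{pointwise} and $\int_{|x|<r}|x|^{-1}|x-d|^{-1}dx\le C(r/|d|)^{1/2}$. They are bounded by
\[
\mathcal R(a)=CNr^{1/2}+C\sum_{i\ne j}\int_0^L(1+|a_i'|^2)\Big(\frac r{|a_i-a_j|}\Big)^{1/2}dz.
\]

\emph{Conclusion.} We have $\mu(u,A)-2\pi\sum\ga_{a_i}=\curl\big((|u|^2-1)(d\varphi-A)\big)$, whose flat norm is $O(\ep^{1/2})$ by H\"older's inequality. Now use \eqref{split}, \eqref{Pexp}, \eqref{taylor} and $|\tau-\pi H|\le Cn\ell$. They give
\[
\min\G\le\M_r(a)+\mathcal R(a)+C\xi^2/\ell.
\]
Apply this to the randomly shifted graphs $\tilde a$. We have $\mathbb E\,\mathcal R(\tilde a)\le CN^2(r/\rho)^{1/2}\le Cn^3/\La$, and \eqref{shift} finishes the proof.
\end{proof}

\begin{corollary}\label{test}
For $N\le Cn$ and $\|b\|_{H^1}\le1$,
\[
\min\G\le E_N+\pi N^2\Q(b)+\eta N\LL_N(b)+C\eta N^2\|b\|_{H^1}+C\xi^2/\ell.
\]
\end{corollary}

\begin{proof}
The case $N=0$ is trivial. Let $v$ minimize $W_N$. By Proposition \ref{WN}, $\bar v=0$ and $\|v_i\|_{H^1}\le C$, and so $\sum_{i\ne j}\int|g(v_i-v_j)|\le CN^2$. Apply Proposition \ref{construction} to $\eta(v+b)$ and to $\eta(-v+b)$. Use $\M_\rho\le\M_0$ and \eqref{rescale}, and average the two bounds. We have $W_N(\pm v+b)=\min W_N+\pi N^2\Q(b)$. Since $\T_N$ is odd,
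\[
\T_N(v+b)+\T_N(-v+b)=\T_N(v+b)-\T_N(v-b)=O(N^2\|b\|_{H^1}).\qedhere
\]
\end{proof}

\begin{thebibliography}{RSS25}
\bibitem[ABM06]{ABM} S. Alama, L. Bronsard and J. A. Montero, \emph{On the Ginzburg--Landau model of a superconducting ball in a uniform field}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 23 (2006).
\bibitem[ABO05]{ABO} G. Alberti, S. Baldo and G. Orlandi, \emph{Variational convergence for functionals of Ginzburg--Landau type}, Indiana Univ. Math. J. 54 (2005).
\bibitem[AS13]{AS} C. Amrouche and N. Seloula, \emph{$L^p$-theory for vector potentials and Sobolev's inequalities for vector fields}, Math. Models Methods Appl. Sci. 23 (2013).
\bibitem[BJOS13]{BJOS} S. Baldo, R. L. Jerrard, G. Orlandi and H. M. Soner, \emph{Vortex density models for superconductivity and superfluidity}, Comm. Math. Phys. 318 (2013).
\bibitem[BBH94]{BBH} F. Bethuel, H. Brezis and F. H\'elein, \emph{Ginzburg--Landau vortices}, Birkh\"auser, 1994.
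\bibitem[CM+20]{CM} J. A. Carrillo, J. Mateu, M. G. Mora, L. Rondi, L. Scardia and J. Verdera, \emph{The ellipse law: Kirchhoff meets dislocations}, Comm. Math. Phys. 373 (2020).
\bibitem[CJ17]{CJ} A. Contreras and R. L. Jerrard, \emph{Nearly parallel vortex filaments in the 3D Ginzburg--Landau equations}, Geom. Funct. Anal. 27 (2017).
\bibitem[Fer77]{Fer} N. M. Ferrers, \emph{On the potentials of ellipsoids, ellipsoidal shells, elliptic laminae, and elliptic rings, of variable densities}, Quart. J. Pure Appl. Math. 14 (1877). See also D. Khavinson and E. Lundberg, \emph{A tale of ellipsoids in potential theory}, arXiv:1309.2042.
\bibitem[JS07]{JS} R. L. Jerrard and D. Spirn, \emph{Refined Jacobian estimates for Ginzburg--Landau functionals}, Indiana Univ. Math. J. 56 (2007).
\bibitem[Joh98]{Joh} K. Johansson, \emph{On fluctuations of eigenvalues of random Hermitian matrices}, Duke Math. J. 91 (1998).
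\bibitem[KV59]{KV} I. M. Kapchinskij and V. V. Vladimirskij, \emph{Limitations of proton beam current in a strong focusing linear accelerator associated with the beam space charge}, Proc. Int. Conf. on High Energy Accelerators, CERN, 1959.
\bibitem[LS18]{LS} T. Lebl\'e and S. Serfaty, \emph{Fluctuations of two dimensional Coulomb gases}, Geom. Funct. Anal. 28 (2018).
\bibitem[Rom19a]{Rom1} C. Rom\'an, \emph{Three dimensional vortex approximation construction and $\ep$-level estimates for the Ginzburg--Landau functional}, Arch. Ration. Mech. Anal. 231 (2019).
\bibitem[Rom19b]{Rom2} C. Rom\'an, \emph{On the first critical field in the three dimensional Ginzburg--Landau model of superconductivity}, Comm. Math. Phys. 367 (2019).
\bibitem[RSS23]{RSS1} C. Rom\'an, E. Sandier and S. Serfaty, \emph{Bounded vorticity for the 3D Ginzburg--Landau model and an isoflux problem}, Proc. Lond. Math. Soc. 126 (2023).
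\bibitem[RSS25]{RSS2} C. Rom\'an, E. Sandier and S. Serfaty, \emph{Vortex lines interaction in the three-dimensional magnetic Ginzburg--Landau model}, arXiv:2510.14910.
\bibitem[RS24]{RS} M. Rosenzweig and S. Serfaty, \emph{Sharp commutator estimates of all order for Coulomb and Riesz modulated energies}, arXiv:2407.15650.
\bibitem[San01]{San} E. Sandier, \emph{Ginzburg--Landau minimizers from $\RR^{n+1}$ to $\RR^n$ and minimal connections}, Indiana Univ. Math. J. 50 (2001).
\bibitem[SS04]{SSp} E. Sandier and S. Serfaty, \emph{A product-estimate for Ginzburg--Landau and corollaries}, J. Funct. Anal. 211 (2004).
\bibitem[SS07]{SS} E. Sandier and S. Serfaty, \emph{Vortices in the magnetic Ginzburg--Landau model}, Birkh\"auser, 2007.
\end{thebibliography}
\end{document}
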